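\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The LIL for Banach-valued martingales]{The LIL for stationary martingales in arbitrary Banach spaces, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the separable Banach spaces in which every stationary sequence of square integrable martingale differences satisfies the compact law of the iterated logarithm. They are the spaces in which dyadic martingales with $n$ steps in the unit ball have mean norm $O(\sqrt{n\log\log n})$, a class strictly larger than that of $2$-smooth spaces. In these spaces the associated maximal operator is of weak type $(2,2)$. In an arbitrary separable Banach space, we characterize the symmetric marginal laws that force the bounded law of the iterated logarithm. All the results cover reverse martingale differences, for which we also prove the almost sure invariance principle in every dimension. Applications are given to the Ledoux--Talagrand moment conditions, to spaces of cotype $2$ and to stationary processes.
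\end{abstract}

\maketitle

\section{Introduction}

Let $(\X,|\cdot|)$ be a nonzero real separable Banach space, and let $S_n$ be the $n$th partial sum of a stationary sequence with values in $\X$. Put
\[
L:=\max(1,\log),\qquad \Lambda_n:=L(L(n)),\qquad a_n:=\sqrt{n\Lambda_n}.
\]

\begin{defn}
The sequence satisfies the \emph{bounded law of the iterated logarithm} (BLIL) if $(S_n/a_n)_{n\ge1}$ is almost surely bounded. It satisfies the \emph{compact} one (CLIL) if $(S_n/a_n)_{n\ge1}$ is almost surely relatively compact.
\end{defn}

For i.i.d.\ variables, both properties were characterized by Ledoux and Talagrand \cite{LT}. In a space of type $2$, a centered variable $d$ generates an i.i.d.\ sequence satisfying the BLIL if and only if
\begin{equation}\label{LTcond}
\E\frac{|d|^2}{L(L(|d|))}<\infty\qquad\text{and}\qquad\sup_{|x^*|\le1}\E\big(x^*(d)^2\big)<\infty .
\end{equation}
The CLIL requires in addition that the variables $x^*(d)^2$, $|x^*|\le1$, be uniformly integrable \cite[Corollary 8.8]{LTbook}.

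For martingales, the reference result is due to Cuny. We call $\X$ \emph{$(2,D)$-smooth} if $\E|\sum d_i|^2\le D^2\sum\E|d_i|^2$ for all finite sequences of martingale differences.

\begin{theo}[Cuny {\cite[Theorem 2.3]{C15}}]\label{cuny}
If $\X$ is $(2,D)$-smooth, a stationary sequence of (reverse) martingale differences distributed as $d\in L^2(\X)$ satisfies the CLIL, and
\[
\Big\|\sup_{n\ge1}|S_n|/a_n\Big\|_{p,\infty}\le C_pD\|d\|_2\qquad\text{for }1\le p<2 .
\]
\end{theo}

Three questions are left open in \cite{C15}. Can one go beyond $2$-smooth spaces? Does the Ledoux--Talagrand criterion hold for martingales? Do reverse martingale differences satisfy the almost sure invariance principle in dimension greater than one? In \cite{C17}, Cuny treated pregaussian differences in $L^p$, $1\le p<2$, again with a maximal inequality below the exponent $2$, and asked about general spaces of cotype $2$. For reverse differences, the invariance principle is known on the real line \cite{CM}, and in finite dimension under a moment of order $p>2$ together with projective conditions \cite[Remark 2.4]{CDM}.

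In this paper we answer these four questions. We find the exact class of spaces in which Theorem \ref{cuny} holds, and we show that the maximal inequality is true there at the endpoint $p=2$ (Theorem \ref{spaces}). This is deduced from two results that make no assumption on $\X$. One is a maximal inequality (Theorem \ref{max}). The other is a necessary and sufficient condition for a symmetric marginal law to force the BLIL (Theorem \ref{laws}). It turns out that \eqref{LTcond} is not sufficient for martingales, even in a Hilbert space, but that it becomes sufficient in $2$-smooth spaces when the weak variance is computed conditionally. The invariance principle for reverse differences holds in every space, for pregaussian differences satisfying the CLIL (Theorem \ref{asip}).

The main step is to replace the smoothness of the norm by a pathwise inequality, one for each time scale, which reduces the problem to a real martingale. It is obtained by Burkholder's method of extremal functions, as in Pisier's renorming theorem \cite{P75}. The use of pathwise inequalities to turn bounds in mean into tail bounds is due to Rakhlin and Sridharan \cite{RS}; see also \cite{FRS}. For i.i.d.\ variables, the relation between the LIL and weakened forms of type $2$ goes back to Pisier \cite{P76} and Ledoux \cite{Le}. From \cite{C15} we take the use of Hopf's inequality and the approximation arguments leading to compactness and to stationary processes.

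The results are stated in Section \ref{results}, and Section \ref{appl} contains applications and examples. Sections \ref{proofs} and \ref{proofs2} contain the proofs for martingales and for stationary processes. Two finite-dimensional lemmas are proved in the Appendix.

\section{Main results}\label{results}

Let $\theta$ be an invertible, bi-measurable, measure preserving transformation of $(\Omega,\F,\P)$, and let $\F_0\subset\theta^{-1}(\F_0)$ be a sub-$\sigma$-algebra. Put $\F_n:=\theta^{-n}(\F_0)$ and $\E_n:=\E(\cdot|\F_n)$. A \emph{martingale difference} is a variable $d\in L^1(\Omega,\F_0,\X)$ with $\E_{-1}(d)=0$. We write $d_i:=d\circ\theta^i$. Set
\[
I_n:=\{1,\dots,n\}\ \ \text{(direct case)}\qquad\text{or}\qquad I_n:=\{-n+1,\dots,0\}\ \ \text{(reverse case)},
\]
and
\[
S_n(Z):=\sum_{i\in I_n}Z\circ\theta^i,\qquad \M_2(Z):=\sup_{n\ge1}\frac{|S_n(Z)|}{a_n}.
\]
Every stationary sequence of martingale differences has the law of some $(d_1,d_2,\dots)$, and every stationary sequence of reverse martingale differences has the law of some $(d_0,d_{-1},\dots)$. It suffices to use the two-sided shift, which is ergodic when the sequence is. \emph{All statements below hold in both cases.} We say that $Z$ satisfies the BLIL or the CLIL when $(S_n(Z))$ does. The words ``every martingale difference'' refer to all systems $(\Omega,\F,\P,\theta,\F_0)$.

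We write $\|Z\|_{p,\infty}:=\sup_{t>0}t\,\P(|Z|>t)^{1/p}$. The letter $C$ denotes universal constants, and $B^*$ is the unit ball of $\X^*$, which is compact and metrizable for the weak$^*$ topology. We shall use that $a_n$ increases and that
\begin{equation}\label{an}
\sqrt m\,a_n\le a_{mn}\le ma_n,\qquad a_{2n}\le\tfrac74a_n\qquad(m,n\ge1).
\end{equation}
The function $\beta(t):=\#\{n\ge1:a_n<t\}$ vanishes for $t\le1$, and is of the order of $t^2/L(L(t))$ for $t>1$.

Let $(\eps_i)_{i\ge1}$ be independent uniform signs. A \emph{dyadic martingale} consists of a bounded stopping time $\tau\ge0$ of these signs and of \emph{steps} $x_i=x_i(\eps_1,\dots,\eps_{i-1})\in\X$, $i\le\tau$. We denote it by its final value $f$, and for $\psi:\X\to[0,\infty]$ we define its cost:
\[
f=\sum_{i=1}^{\tau}\eps_ix_i,\qquad c_\psi(f):=\E\sum_{i=1}^{\tau}\psi(x_i).
\]

\begin{defn}
A Borel function $\psi:\X\to[0,\infty]$ is a \emph{gauge} if
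\begin{equation}\label{gauge}
n\,\P(|f|>a_n)\le c_\psi(f)
\end{equation}
for every $n\ge1$ and every dyadic martingale with $\tau\le n$.
\end{defn}

For instance, $D^2|x|^2$ is a gauge on a $(2,D)$-smooth space, by Chebyshev's inequality. Taking $\tau=1$, we see that every gauge satisfies
\begin{equation}\label{lower}
\psi(x)\ge\beta(|x|).
\end{equation}

Finally, if $\kappa$ is a regular conditional law of $Z$ given $\F_{-1}$, the \emph{conditional weak variance} of $Z$ is
\[
\sigma^2(Z):=\sup_{x^*\in B^*}\int x^*(x)^2\,\kappa(dx)\le\E_{-1}(|Z|^2).
\]
By Fatou's lemma the supremum may be taken over a countable weak$^*$ dense set, so $\sigma^2(Z)$ is measurable.

\subsection{Results for stationary (reverse) martingale differences}

The first two results require nothing of $\X$.

\begin{theo}\label{max}
For every gauge $\psi$ and every martingale difference $d$,
\begin{equation}\label{maxineq}
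\P\big(\M_2(d)>266\big)\le C\,\E\big(\sigma^2(d)+\psi(d)\big).
\end{equation}
If the right-hand side is finite, $d$ satisfies the BLIL.
\end{theo}

\begin{theo}\label{laws}
Let $\mu$ be a symmetric Borel probability on $\X$ with $\int|x|\,d\mu<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every martingale difference with law $\mu$ satisfies the BLIL.
\item[(ii)] Every martingale difference with law $\mu$, on an ergodic system, satisfies the BLIL.
\item[(iii)] $\int|x|^2d\mu<\infty$, and $\int\psi\,d\mu<\infty$ for some gauge $\psi$.
\end{enumerate}
\end{theo}

\begin{rem}
The implication (iii)$\Rightarrow$(i) does not use symmetry. In comparison with the general criterion of \cite{LT}, the strong second moment replaces the weak one, and the gauge replaces the boundedness in probability of $(S_n/a_n)$. We do not obtain a similar characterization of the individual laws that force the CLIL.
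\end{rem}

For spaces, the bounded and compact laws have the same characterization. Define
\[
R_n:=\sup\big\{\E|f| : f\text{ dyadic},\ \tau\le n,\ |x_i|\le1\big\},\qquad A(\X):=\sup_{n\ge1}\frac{R_n}{a_n}\in[1,\infty].
\]

\begin{theo}\label{spaces}
The following are equivalent.
\begin{enumerate}
\item[(i)] $A(\X)<\infty$.
\item[(ii)] There is $K<\infty$ such that every martingale difference $d\in L^2(\X)$ satisfies
\begin{equation}\label{weak22}
\|\M_2(d)\|_{2,\infty}\le K\|d\|_2 .
\end{equation}
\item[(iii)] Every martingale difference in $L^2(\X)$ satisfies the CLIL.
\item[(iv)] Every bounded martingale difference, on an ergodic system, satisfies the BLIL.
\end{enumerate}
Moreover, the best constant in \eqref{weak22} satisfies $A(\X)/7\le K\le CA(\X)$.
\end{theo}

\begin{rem}
A $(2,D)$-smooth space has $A(\X)\le D$, so Theorem \ref{spaces} contains Theorem \ref{cuny}. The weak norm in \eqref{weak22} cannot be replaced by the $L^2$ norm: for centered real i.i.d.\ variables, $\M_2(d)\in L^2$ requires $\E(d^2L(|d|)/L(L(|d|)))<\infty$ \cite{Si}. When $\theta$ is ergodic, the cluster set in (iii) is identified by Kuelbs' theorem exactly as in \cite[Appendix D]{C15}, an argument which uses no geometry.
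\end{rem}

Recall that $d$ is \emph{pregaussian} if there is a centered Gaussian variable $W$ in $\X$ with $\E(x^*(d)^2)=\E(x^*(W)^2)$ for all $x^*\in\X^*$. We say that $Z$ satisfies the \emph{almost sure invariance principle} (ASIP) if an extension of $\Omega$ carries i.i.d.\ centered Gaussian variables $W_i$ such that
\[
\Big|S_n(Z)-\sum_{i\in I_n}W_i\Big|=o(a_n)\qquad\P\text{-a.s.}
\]

\begin{theo}\label{asip}
Let $\theta$ be ergodic. A pregaussian martingale difference $d$ that satisfies the CLIL satisfies the ASIP, with $W_i$ having the covariance of $d$.
\end{theo}

For $d\in L^2(\X)$, the direct case is Berger's theorem \cite{Be}. The new point is the reverse case. Centered square integrable variables in a space of type $2$ are pregaussian \cite[Proposition 9.24]{LTbook}, so we obtain the following answer to \cite[Remark 2.7]{C15}.

\begin{cor}
Let $\X$ be of type $2$ with $A(\X)<\infty$, for instance $\R^k$, a Hilbert space or a $2$-smooth space. Every stationary ergodic sequence of square integrable martingale differences, direct or reverse, satisfies the ASIP.
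\end{cor}

\subsection{Results for stationary processes}

Put $P_k:=\E_k-\E_{k-1}$. The next theorem extends \cite[Theorem 2.10]{C15}, on Hannan's condition, to the endpoint and to the largest possible class of spaces.

\begin{theo}\label{hannan}
Assume that $A(\X)<\infty$. Let $Z\in L^2(\X)$ satisfy $H:=\sum_{k\in\Z}\|P_kZ\|_2<\infty$ and $Z=\sum_{k\in\Z}P_kZ$. Put $d:=\sum_{k\in\Z}(P_kZ)\circ\theta^{-k}$. Then
\[
\|\M_2(Z)\|_{2,\infty}\le CA(\X)H\qquad\text{and}\qquad|S_n(Z)-S_n(d)|=o(a_n)\quad\P\text{-a.s.}
\]
Hence $Z$ satisfies the CLIL. It satisfies the ASIP if $\theta$ is ergodic and $d$ is pregaussian.
\end{theo}

\begin{rem}
Consider an ergodic non-invertible system with Perron--Frobenius operator $\mathbf K$, and a Hilbert-valued $Z\in L^2$ with $\sum_{n\ge1}n^{-1/2}\|\mathbf K^nZ\|_2<\infty$. By \cite[Theorem 2.14]{C15}, the ergodic sums of $Z$ are within $o(a_n)$ of the sums of square integrable stationary reverse martingale differences. Theorem \ref{asip}, applied on the natural extension, shows that they satisfy the ASIP. This was left open in \cite[Remark 2.15]{C15}.
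\end{rem}

\section{Applications, examples}\label{appl}

\subsection{The Ledoux--Talagrand conditions}

The i.i.d.\ criterion fails for martingales in $\ell^2$. Let $(J_k)_{k\ge1}$ be disjoint sets of indices with $\#J_k=k$, and let $r_k:=\exp(\exp(k^2))$. Define $\mu$ by spreading the mass $r_k^{-2}$ uniformly on $\{\pm r_ke_j:j\in J_k\}$, for each $k$, and putting the remaining mass at $0$. Then
\[
\int\frac{|x|^2}{L(L(|x|))}\,d\mu=\sum_k\frac1{k^2},\qquad\sup_{x^*\in B^*}\int_{|x|\ge r_k}x^*(x)^2\,d\mu=\frac1k,\qquad\int|x|^2d\mu=\infty .
\]
So the i.i.d.\ sequence with law $\mu$ satisfies the CLIL. By Theorem \ref{laws}, some ergodic martingale difference with the same law fails the BLIL. The correct extension is the following.

\begin{cor}\label{LTmart}
Let $\X$ be $(2,D)$-smooth and let $d$ be a martingale difference with
\[
\E\frac{|d|^2}{L(L(|d|))}<\infty\qquad\text{and}\qquad\E\,\sigma^2(d)<\infty .
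\]
Then $d$ satisfies the BLIL. If moreover $\E\,\sigma^2(d\I_{\{|d|>t\}})\to0$ as $t\to\infty$, it satisfies the CLIL.
\end{cor}

For i.i.d.\ variables with their natural filtration, these are exactly the necessary and sufficient conditions of Ledoux and Talagrand.

\begin{proof}
Put $b(t):=t^2/L(L(t))$. If $\tau\le n$, truncation of the steps at $a_n$ and Chebyshev's inequality give
\[
n\,\P(|f|>a_n)\le\E\sum_{i\le\tau}\Big(n\I_{\{|x_i|>a_n\}}+D^2\frac{|x_i|^2}{\Lambda_n}\I_{\{|x_i|\le a_n\}}\Big)\le CD^2\,\E\sum_{i\le\tau}b(|x_i|),
\]
because $a_n\le n$. Thus $CD^2b(|x|)$ is a gauge, and Theorem \ref{max} gives the BLIL.

Let $(F_j)$ be increasing finite-dimensional subspaces with dense union, and let $q_j:\X\to\X/F_j$ be the quotient maps. Lifting the steps shows that dyadic martingales in $\X/F_j$ satisfy the smoothness inequality with the same $D$. So $CD^2b(|\cdot|)$ is also a gauge on $\X/F_j$. For $\eta>0$, $\E\,b(|q_jd|/\eta)\to0$ by dominated convergence. For every $t$,
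\[
\E\,\sigma^2(q_jd)\le\E\big(|q_jd|^2\I_{\{|d|\le t\}}\big)+\E\,\sigma^2(d\I_{\{|d|>t\}}),
\]
so $\E\,\sigma^2(q_jd)\to0$. Applying \eqref{maxineq} to $q_jd/\eta$, we find that $\M_2(q_jd)\to0$ in probability, hence almost surely along a subsequence. The bounded sequence $(S_n(d)/a_n)$ is therefore almost surely totally bounded.
\end{proof}

\subsection{Spaces of cotype 2}

Assume that $\sum|x_j|^2\le c^2\,\E|\sum g_jx_j|^2$ for all finite families in $\X$, where the $g_j$ are independent standard Gaussian variables. The next corollary answers the questions asked after Propositions 3.1 and 3.3 of \cite{C17}. It only requires the Hilbert case and a classical factorization of Gaussian covariances (see \cite{CT}), which we recall.

\begin{cor}
Let $d$ be a pregaussian martingale difference in such a space, with associated Gaussian variable $W$. Then $\|\M_2(d)\|_{2,\infty}\le Cc\|W\|_2$ and $d$ satisfies the CLIL. If $\theta$ is ergodic, it satisfies the ASIP.
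\end{cor}

\begin{proof}
The map $u(h):=\E(hd)$ extends from bounded $h$ to a bounded operator $L^2(\F_0)\to\X$. Suppose that $\sum_j\langle h_j,h\rangle^2\le\|h\|_2^2$ for all $h$. Then the covariance of $\sum g_ju(h_j)$ is dominated by that of $W$, so
\[
\sum|u(h_j)|^2\le c^2\,\E\Big|\sum g_ju(h_j)\Big|^2\le c^2\|W\|_2^2 .
\]
Thus $u$ is $2$-summing. By Pietsch's theorem \cite[Chapters 2 and 4]{DJT}, $u=Tv$, where $v$ is a Hilbert--Schmidt operator into a separable Hilbert space $\mathcal H$, $\|v\|_{HS}\le c\|W\|_2$, and $T:\mathcal H\to\X$ is a contraction. Projecting on $(\ker T)^\perp$, we may assume $T$ injective. Write $v(h)=\E(h\tilde d)$, with $\tilde d\in L^2(\F_0,\mathcal H)$ and $\|\tilde d\|_2=\|v\|_{HS}$. Then $d=T\tilde d$, and $\E_{-1}\tilde d=0$ by injectivity. Apply Theorem \ref{spaces} to $\tilde d$, then Theorem \ref{asip} to $d$.
\end{proof}

\subsection{Two examples}

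The condition $A(\X)<\infty$ is not comparable with type $2$.

\emph{A space with $A(\X)<\infty$ which is not of type $2$.} For $m\ge2$, put $\alpha_m:=\log\Lambda_m/(2\log m)\in[0,1/2]$ and $1/p_m:=1/2+\alpha_m$. Let $\X$ be the $\ell^2$-sum of the spaces $\ell^{p_m}_m$. The unit vectors of $\ell_m^{p_m}$ satisfy $|\sum_{i\le m}\eps_ie_i|=\sqrt{m\Lambda_m}$. So $\X$ is not of type $2$, and it has no equivalent $2$-smooth norm. On the other hand, a dyadic martingale in $\ell_m^{p_m}$ with $\tau\le n$ satisfies
\[
\E|f|^2\le\min(m,n)^{2\alpha_m}\,\E\sum_{i\le\tau}|x_i|^2 .
\]
The bound with $m$ comes from comparison with the Euclidean norm. The bound with $n$ comes from complex interpolation. Indeed, the map $(h_i)_{i\le n}\mapsto\sum\eps_i\E(h_i|\eps_1,\dots,\eps_{i-1})$ from $\ell_n^2(L^2(\ell_m^q))$ to $L^2(\ell_m^q)$ has norm at most $\sqrt n$ for $q=1$, and at most $1$ for $q=2$. Since $(\alpha_m)$ is eventually decreasing, $\min(m,n)^{2\alpha_m}\le C\Lambda_n$ for all $m$ and $n$. Summing over $m$ gives $R_n\le Ca_n$.

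\emph{A space of type $2$ with $A(\X)=\infty$.} Let $\X$ be James' non-reflexive space of type $2$ \cite{Ja}. By the finite tree property \cite[Chapter 11]{Pbook}, there is $\delta>0$ such that $B^*$ contains dyadic martingales $g$ of any length $n$, with steps of norm greater than $\delta$. Choose unit vectors $x_i$ on which these steps exceed $\delta$. Then $\E|f|\ge\E\,g(f)\ge\delta n$. By Theorem \ref{spaces}, a \emph{bounded} ergodic martingale difference in $\X$ fails the BLIL, although all centered square integrable i.i.d.\ sequences satisfy the CLIL.

\section{Proof of the results for Banach-valued martingales}\label{proofs}

\subsection{A pathwise inequality}

\begin{lem}\label{mean}
If $\psi$ is a gauge, then for every $n\ge1$ and every dyadic martingale $f$, of any length,
\[
\E|f|\le a_n+14\,\frac{a_n}{n}\,c_{1+\psi}(f).
\]
\end{lem}

\begin{proof}
Stopping at $\tau\wedge k$, we get $\P(|f|>a_k)\le\P(\tau>k)+c_\psi(f)/k\le c_{1+\psi}(f)/k$ for all $k\ge1$. Hence, by \eqref{an},
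\[
\E|f|\le a_n+\sum_{j\ge0}a_{2^{j+1}n}\P(|f|>a_{2^jn})\le a_n+\frac{a_n}{n}\,c_{1+\psi}(f)\sum_{j\ge0}\frac{(7/4)^{j+1}}{2^j}.
\]
The last series equals $14$.
\end{proof}

\begin{lem}\label{path}
Let $\varphi:\X\to[0,\infty]$ and $B\ge0$ be such that $\E|f|\le B+c_\varphi(f)$ for every dyadic martingale. Put $\tilde\varphi(x):=\inf_{k\ge1}k^2\varphi(x/k)\le\varphi(x)$, the infimum being over integers. There is a Borel map $z\mapsto y_z$ from $\X$ to $B^*$ such that, for all $v_1,\dots,v_j\in\X$, with $s_i:=v_1+\dots+v_i$ and $s_0:=0$,
\begin{equation}\label{pathineq}
|s_j|\le B+\sum_{i=1}^jy_{s_{i-1}}(v_i)+2\sum_{i=1}^j\tilde\varphi(v_i).
\end{equation}
\end{lem}

\begin{proof}
Define
\[
U(z):=\sup\big\{\E|z+f|-c_\varphi(f) : f\text{ dyadic},\ c_\varphi(f)<\infty\big\}.
\]
Then $|z|\le U(z)\le|z|+B$, the first inequality coming from $\tau=0$. As a finite supremum of convex $1$-Lipschitz functions, $U$ is convex and $1$-Lipschitz.

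Consider a martingale whose first step is $x$ and which continues with martingales that are nearly optimal for $z+x$ and for $z-x$. This gives
\[
\Delta_xU(z):=U(z+x)+U(z-x)-2U(z)\le2\varphi(x).
\]
Since $\Delta_{kh}U(z)=\sum_{|l|<k}(k-|l|)\Delta_hU(z+lh)$, and the coefficients add up to $k^2$, we even have $\Delta_xU(z)\le2\tilde\varphi(x)$.

The set of pairs $(z,y)\in\X\times B^*$ such that $y$ is a subgradient of $U$ at $z$ is closed, and its sections are nonempty and compact. It therefore has a Borel selection $z\mapsto y_z$ \cite[Theorem 18.18]{Ke}. From $U(z-x)\ge U(z)-y_z(x)$ we deduce
\[
U(z+x)\le U(z)+y_z(x)+2\tilde\varphi(x).
\]
Add these inequalities for $(z,x)=(s_{i-1},v_i)$, and use $|s_j|\le U(s_j)$ and $U(0)\le B$.
\end{proof}

\subsection{Proof of Theorem \ref{max}}

Let $h:=\sigma^2(d)+\psi(d)$. We may assume $\E h<\infty$. By Hopf's maximal inequality, the event
\[
\Omega_0:=\{S_n(h)\le n\text{ for all }n\ge1\}
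\]
satisfies $\P(\Omega_0^c)\le\E h$.

Fix a power $n$ of $2$, and write $I_n=\{k+1,\dots,k+n\}$ and $T_j:=d_{k+1}+\dots+d_{k+j}$. For $j\le n$, $S_j(d)$ equals $T_j$ in the direct case and $T_n-T_{n-j}$ in the reverse case. By Lemma \ref{mean}, Lemma \ref{path} applies with $B=a_n$ and $\varphi=14(a_n/n)(1+\psi)$. Put
\[
\xi_j:=y_{T_{j-1}}(d_{k+j}),\qquad N_j:=\xi_1+\dots+\xi_j .
\]
The $\xi_j$ are real martingale differences for $(\F_{k+j})_j$, with
\[
|\xi_j|\le|d_{k+j}|,\qquad\E_{k+j-1}(\xi_j^2)\le\sigma^2(d)\circ\theta^{k+j}.
\]
On $\Omega_0$, the sum of their $n$ conditional variances is at most $n$, and \eqref{pathineq} gives $|T_j|\le57a_n+N_j$ for $j\le n$.

Let $\Omega_n:=\Omega_0\cap\{\max_{j\le n}N_j>19a_n\}$. On $\Omega_0\setminus\Omega_n$ we have $\max_{j\le n}|S_j(d)|\le152a_n$. Every $j\ge1$ satisfies $j\le n<2j$ for some power $n$ of $2$, and then $a_n\le\frac74a_j$. So $\M_2(d)\le266$ on $\Omega_0\setminus\bigcup_n\Omega_n$. By Lemma \ref{scalar},
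\begin{equation}\label{three}
\P(\Omega_n)\le n\,\P(|d|>a_n)+n\Lambda_n^{-8}\,\P(|d|>a_n/\Lambda_n)+e^{-8\Lambda_n}\E\,\sigma^2(d).
\end{equation}

We now sum over the powers of $2$. First, $\sum e^{-8\Lambda_n}\le\sum L(n)^{-8}<\infty$. Second, $\sum n\I_{\{t>a_n\}}\le2\beta(t)$. Third,
\[
\sum n\Lambda_n^{-8}\I_{\{t>a_n/\Lambda_n\}}\le C\beta(t).
\]
Indeed, $a_n/\Lambda_n=\sqrt{n/\Lambda_n}\ge1$, so this sum vanishes for $t\le1$. For $t>1$, let $m$ be the largest power of $2$ with $m/\Lambda_m<t^2$. Then $2m\ge t^2$, and the sum is at most $Cm\Lambda_m^{-2}\le Ct^2/\Lambda_m\le Ct^2/L(L(t))$. Together with \eqref{lower} and \eqref{three}, these bounds give $\sum\P(\Omega_n)\le C\,\E h$, which proves \eqref{maxineq}.

For the last assertion, note that $\psi(m\,\cdot)/m$ is a gauge for every integer $m\ge1$. Indeed, if $\tau\le n$, then by \eqref{an}
\[
n\,\P(|f|>a_n)\le n\,\P(|mf|>a_{mn})\le c_\psi(mf)/m .
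\]
Applying \eqref{maxineq} to this gauge and to $d/m$, we get $\P(\M_2(d)>266m)\le C\,\E h/m\to0$. \qed

\subsection{Proof of Theorem \ref{laws}}

Theorem \ref{max} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. We assume that (iii) fails and construct an ergodic martingale difference with law $\mu$ that fails the BLIL.

\smallskip\emph{Step 1: the case $\int|x|^2d\mu=\infty$.} For $k\ge1$, choose a bounded Borel set $\Gamma_k\subset\{|x|\ge k2^{k/2}\}$ with $J_k:=\int_{\Gamma_k}|x|^2d\mu\ge k^22^{k+1}$. Let $\lambda_k$ be the probability $J_k^{-1}|x|^2\I_{\Gamma_k}\mu$, and let $q_k(x):=k^2/|x|^2$, which is at most $2^{-k}$ on $\Gamma_k$. The measure $\nu:=\sum_kq_k\lambda_k$ satisfies $\nu\le\mu/2$. Let $\rho:=(\mu-\nu)/(1-\nu(\X))$.

Take mutually independent i.i.d.\ sequences indexed by $i\in\Z$: signs $\eps_i$, uniform variables $U_i$ on $[0,1]$, variables $V_i$ with law $\rho$, and, for each $k$, variables $\zeta_i^k$ with law $\lambda_k$ and Bernoulli variables $\chi^k_i$ with a parameter $\eta_k>0$ to be chosen. Let $Z_i^k:=\zeta_j^k$, where $j$ is the last index $j\le i$ with $\chi_j^k=1$. Put
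\[
\delta_i^k:=\I\{2^{-k}\le U_i<2^{-k}+q_k(Z_i^k)\}.
\]
For each $i$, at most one $\delta_i^k$ equals $1$. Set $v_i:=Z_i^k$ if $\delta_i^k=1$, and $v_i:=V_i$ if there is no such $k$. The law of $v_i$ is $\nu+(1-\nu(\X))\rho=\mu$. Hence $d_i:=\eps_iv_i$ defines a martingale difference with law $\mu$ on a Bernoulli shift.

Let $S_n^k:=\sum_{i\in I_n}\delta_i^kd_i$. If $Z^k$ were frozen at a point $z\in\Gamma_k$, then $S^k_n$ would be $z/|z|$ times a sum of centered real i.i.d.\ variables of variance $k^2$. By the Hartman--Wintner theorem, there is $N_k$ such that this frozen process, with $z$ drawn from $\lambda_k$, exceeds $ka_n$ in norm for some $n\le N_k$ with probability at least $3/4$. Take $\eta_k:=1/(4N_k)$. Then $Z^k$ is constant on $I_{N_k}$ with probability at least $3/4$, and so
\[
\P\Big(\sup_n|S_n^k|/a_n>k\Big)\ge1/2 .
\]
Reversing the signs $\eps_i$ for which $\delta_i^k=0$ preserves the law of the process and changes $S_n(d)$ into $2S_n^k-S_n(d)$. Therefore $\P(\M_2(d)>k)\ge1/4$ for every $k$, and the BLIL fails.

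\smallskip\emph{Step 2: duality.} From now on, assume that no gauge is $\mu$-integrable. Let $(K_N)$ be increasing compact sets with $0<\mu(K_N)\to1$. Fix $N$ and split $K_N$ into finitely many Borel cells of diameter at most $1/(2N)$. Let $B_1,\dots,B_p$ be the cells of positive measure, and $E_N$ their union.

Call $(f,n)$ an \emph{$N$-pair} if $f$ is a dyadic martingale with $1\le\tau\le n\le N$ and all its steps lie in $E_N$. Define $v(f)\in\R_+^p$ by $v_j(f):=\E\sum_{i\le\tau}\I_{B_j}(x_i)$. For $u\in\R_+^p$, put
\[
\Phi(u):=\sup\Big\{\sum_kw_kn_k\P(|f_k|>a_{n_k}) : \sum_kw_kv(f_k)\le u\Big\},
\]
where the supremum is over finite, possibly empty, families of $N$-pairs $(f_k,n_k)$ and weights $w_k>0$. Then $0\le\Phi(u)\le N\sum_ju_j$. Moreover $\Phi$ is positively homogeneous and superadditive, hence concave.

Let $c\in\R^p$ be a supergradient of $\Phi$ at the interior point $u^0:=(\mu(B_j))_j$. Testing at $0$ and $2u^0$ gives $c\cdot u^0=\Phi(u^0)=:\gamma_N$. Consequently $0\le\Phi(u)\le c\cdot u$ on $\R_+^p$. The function $\psi_N:=\sum_jc_j\I_{B_j}$ is thus nonnegative, $\int\psi_N\,d\mu=\gamma_N$, and
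\begin{equation}\label{dual}
n\,\P(|f|>a_n)\le\Phi(v(f))\le c_{\psi_N}(f)\qquad\text{for every $N$-pair }(f,n).
\end{equation}

We claim that $(\gamma_N)$ is unbounded. Otherwise, by Koml\'os' theorem \cite{Ko}, the Ces\`aro means $\bar\psi_r$ of some subsequence of $(\psi_N)$ converge $\mu$-a.e. Let $E:=\liminf_NE_N$, a set of full measure. Define $\psi:=\limsup_r\bar\psi_r$ on $E$ and $\psi:=\infty$ elsewhere. By Fatou's lemma, $\psi\in L^1(\mu)$. A dyadic martingale with $1\le\tau\le n$ has only finitely many possible steps. If one of them is outside $E$, \eqref{gauge} is trivial. If not, \eqref{dual} holds for all large $N$, and \eqref{gauge} follows by averaging. So $\psi$ is a gauge, a contradiction.

\smallskip\emph{Step 3: a regenerative process.} We view a dyadic martingale as a finite binary tree. Its nodes are the words $u=(\eps_1,\dots,\eps_{i-1})$ with $i\le\tau$, of depth $|u|=i-1$. In an $N$-pair $(f,n)$, mark each node $u$ with the probability $\rho_u:=\mu(\cdot|B_j)$, where $B_j$ is the cell containing the step at $u$. A \emph{run} of the marked tree is $\tilde f:=\sum_{i\le\tau}\eps_i\tilde x_i$, where the $\tilde x_i$ are drawn independently from the marks of the visited nodes. We have $|\tilde f-f|\le1/2\le a_n/2$. The measure $\sum_u2^{-|u|}\rho_u$ equals $\sum_jv_j(f)\mu(\cdot|B_j)$; we call it the occupation measure of the tree.

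For each $r\ge1$, choose $N$ with $\gamma_N>4^r$, take a family of $N$-pairs witnessing this inequality, and multiply its weights by $2^{-r}$. Collecting these families, we obtain countably many marked trees, with weights $w_k$ and occupation measures $\nu_k$, such that
\begin{equation}\label{diverge}
\sum_kw_k\nu_k\le\mu,\qquad\sum_kw_kn_k\P(|\tilde f_k|>a_{n_k}/2)=\infty .
\end{equation}
If necessary, add a tree with a single node, whose weight times its mark is $\mu-\sum w_k\nu_k$. We may then assume $\sum w_k\nu_k=\mu$. Let $w:=\sum w_k\le1$.

Consider the following Markov chain on the disjoint union of the nodes. At $u$, toss a sign $\eps$ and move to $u\eps$ if this is a node. Otherwise move to the root of the $k$th tree with probability $w_k/w$. This chain is irreducible, and it has the invariant probability $\pi(u)=w_k2^{-|u|}$, for $u$ in the $k$th tree. So its stationary version $(u_i,\eps_i)_{i\in\Z}$ is ergodic. Ergodicity is preserved when we adjoin an independent i.i.d.\ sequence, which we use to draw $\tilde x_i$ from $\rho_{u_i}$. The law of $\tilde x_i$ is $\sum_u\pi(u)\rho_u=\mu$, and $\eps_i$ is independent of $\tilde x_i$ and of the past. Hence $d_i:=\eps_i\tilde x_i$ defines an ergodic martingale difference with law $\mu$.

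In either direction of time, the successive complete runs are i.i.d., and their lengths have mean $1/w$. Their sums $Y_j$ can therefore be written $Y_j=S_{t_j}(d)-S_{t_{j-1}}(d)$, with $t_j=O(j)$ almost surely. By \eqref{diverge},
\[
\sum_{n\ge1}\P(|Y_1|>a_n/2)\ge\sum_k\frac{w_k}{w}\,n_k\P(|\tilde f_k|>a_{n_k}/2)=\infty .
\]
Since $ma_n\le a_{m^2n}$ and the terms of the series on the left decrease, $\sum_n\P(|Y_1|>ma_n/2)=\infty$ for every $m$. By the Borel--Cantelli lemma, $\limsup|Y_j|/a_j=\infty$ almost surely. So the BLIL fails. \qed

\subsection{Proof of Theorem \ref{spaces}}

Write $A:=A(\X)$.

\smallskip(i)$\Rightarrow$(ii). We show that $176A^2|x|^2$ is a gauge. Fix $n$. Let $\varphi:=R_n/n$ on the closed unit ball and $\varphi:=\infty$ elsewhere. If the steps of $f$ lie in the unit ball, cut them into consecutive groups of $n$ and condition on the past of each group. This gives
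\[
\E|f|\le R_n\sum_{j\ge0}\P(\tau>jn)\le R_n+c_\varphi(f).
\]
So Lemma \ref{path} applies with $B=R_n$. Taking $k=\lfloor|x|\rfloor+1$ shows that $\tilde\varphi(x)\le2(1+|x|^2)R_n/n$.

Now let $f$ be any dyadic martingale with $\tau\le n$. Apply \eqref{pathineq} to $v_i=10A\eps_ix_i$, $i\le\tau$, divide by $10A$, and use $R_n\le Aa_n$. We obtain
\[
|f|\le\frac{a_n}2+N+40A^2\,\frac{a_n}n\sum_{i\le\tau}|x_i|^2,\qquad N:=\sum_{i\le\tau}\eps_i\,y_{s_{i-1}}(x_i).
\]
If $|f|>a_n$, one of the last two terms exceeds $a_n/4$. Since $\E N^2\le\E\sum_{i\le\tau}|x_i|^2$ and $a_n^2\ge n$,
\[
n\,\P(|f|>a_n)\le(16+160A^2)\,\E\sum_{i\le\tau}|x_i|^2\le176A^2\,\E\sum_{i\le\tau}|x_i|^2 .
\]
Applying \eqref{maxineq} to $266d/\lambda$ now gives $\P(\M_2(d)>\lambda)\le CA^2\|d\|_2^2/\lambda^2$ for all $\lambda>0$.

\smallskip(ii)$\Rightarrow$(iii). Let $u_m$ be simple $\F_0$-measurable variables converging to $d$ in $L^2$. The martingale differences $d^{(m)}:=u_m-\E_{-1}u_m$ take values in finite-dimensional subspaces and converge to $d$ in $L^2$. By (ii), almost surely, every $\M_2(d^{(m)})$ is finite and $\M_2(d-d^{(m)})\to0$ along a subsequence. Thus $(S_n(d)/a_n)_n$ is a uniform limit of relatively compact sequences, and is relatively compact.

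\smallskip(iii)$\Rightarrow$(iv) is trivial.

\smallskip(iv)$\Rightarrow$(i). Suppose $A=\infty$. For $r\ge1$, choose $f_r$ with at most $n_r$ steps, all in the unit ball, and $\E|f_r|\ge4^ra_{n_r}$. The measure $\nu_r:=\E\sum_{i\le\tau}\delta_{x_i}$ associated with $f_r$ has mass at most $n_r$. Symmetrize $\sum_r2^{-r}\nu_r/n_r$ and put the missing mass at $0$. We get a symmetric probability $\mu$ on the unit ball with $\nu_r\le2^{r+1}n_r\mu$. By (iv) and Theorem \ref{laws}, some gauge $\psi$ is $\mu$-integrable. Lemma \ref{mean} then gives $4^r\le15+28\cdot2^r\int\psi\,d\mu$ for every $r$, which is impossible.

\smallskip It remains to show that $A\le7K$. Take $f$ with at most $n$ steps, all in the unit ball, and add zero steps to make its length exactly $n$. Concatenate independent copies of its increments along $\Z$, and shift by an independent uniform phase. This produces a stationary martingale difference with $\|d\|_2\le1$. The interval $I_{2n}$ contains a complete copy, so
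\[
\E|f|\le2a_{2n}\,\E\M_2(d)\le4a_{2n}\|\M_2(d)\|_{2,\infty}\le7Ka_n .\eqno\qed
\]

\subsection{Proof of Theorem \ref{asip}}

We couple blocks conditionally on the past, in the manner of \cite{BP,CDM}, and then join couplings of increasing accuracy, as Major \cite{Ma} does for i.i.d.\ sums. The blocks have a fixed length, so each coupling is defined on all of $\Z$ and serves both directions of time.

\begin{lem}\label{limsup}
Let $\theta$ be ergodic. If a martingale difference $u$ satisfies the CLIL and $\|x^*(u)\|_2\le\eta$ for all $x^*\in B^*$, then $\limsup|S_n(u)|/a_n\le C\eta$ almost surely.
\end{lem}

\begin{proof}
For $x^*\in B^*$, the variable $\limsup|x^*(S_n(u))|/a_n$ is almost surely constant by ergodicity. It is at most $C\eta$ by \eqref{weak22} for $\R$. Using a countable norming subset of $B^*$, we see that almost surely all cluster points of $(S_n(u)/a_n)$ have norm at most $C\eta$. Relative compactness concludes the proof.
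\end{proof}

Let $W$ be the Gaussian variable associated with $d$; we may assume $W\ne0$. Choose $x_j^*\in\X^*$ such that the $x_j^*(W)$ form an orthonormal basis of the $L^2$-closure of $\{x^*(W):x^*\in\X^*\}$, and put $e_j:=\E(x_j^*(W)W)$. For a given $p$, define
\[
\iota(t):=\sum_{j\le p}t_je_j\quad(t\in\R^p),\qquad\Pi x:=\sum_{j\le p}x_j^*(x)e_j,\qquad Q:=\mathrm{Id}-\Pi .
\]
Then $\Pi$ is a projection, $\Pi W$ and $QW$ are independent, and $\Pi W=\E(W|x_j^*(W),\,j\le p)$. By martingale convergence, $\|QW\|_2$ can be made arbitrarily small by the choice of $p$.

Take the product of the system with a Bernoulli shift carrying independent variables $U_i$, uniform on $[0,1]$, and $W_i'$, distributed as $W$, for $i\in\Z$. We still write $\theta$ for the product map. Let $\G_k:=\F_k\vee\sigma(U_i,W_i':i\le k)$.

\smallskip\emph{Step 1.} We show that, for every $\eta>0$, there are $m\ge1$ and variables $(W_i)_{i\in\Z}$ such that:
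\begin{enumerate}
\item[(a)] for $k\in m\Z$, the vector $(W_{k+1},\dots,W_{k+m})$ is $\G_{k+m}$-measurable, is independent of $\G_k$, and consists of independent copies of $W$;
\item[(b)] $D_n:=\sum_{i\in I_n}(d_i-W_i)$ satisfies $\P(\limsup|D_n|/a_n\ge\eta)<\eta$.
\end{enumerate}

Gaussian i.i.d.\ sequences satisfy the CLIL \cite[Theorem 8.6]{LTbook}, and $\|x^*(Qd)\|_2=\|x^*(QW)\|_2\le\|QW\|_2$ for $x^*\in B^*$. Apply Lemma \ref{limsup} to $Qd$ and to $(QW_i)$. It allows us to fix $p$ so that
\begin{equation}\label{Qpart}
\limsup|QD_n|/a_n\le\eta/2\qquad\P\text{-a.s.}
\end{equation}
for any sequence $(W_i)$ of independent copies of $W$.

Let $Y:=m^{-1/2}\sum_{i=1}^m(x_j^*(d_i))_{j\le p}$. Let $\kappa_m$ be its conditional law given $\F_0$, which is also its conditional law given $\G_0$. By Lemma \ref{cclt}, $\delta_m^2:=\E\,\mathcal W_2^2(\kappa_m,\gamma)\to0$, where $\gamma$ is the standard Gaussian law on $\R^p$ and $\mathcal W_2$ is the quadratic Wasserstein distance. Choose optimal couplings measurably \cite[Corollary 5.22]{Vi} and disintegrate them. We obtain a variable $G$, a measurable function of $(\kappa_m,Y,U_1)$, which has law $\gamma$, is independent of $\G_0$, and satisfies $\|Y-G\|_2=\delta_m$. For $1\le i\le m$, put
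\[
W_i:=W_i'-\frac1m\Pi(W_1'+\dots+W_m')+\frac1{\sqrt m}\,\iota(G),
\]
and extend this by $W_{i+lm}:=W_i\circ\theta^{lm}$, $l\in\Z$. The sum $\Pi(W_1'+\dots+W_m')$ is independent of the family $\big(W_i'-\frac1m\Pi(W_1'+\dots+W_m')\big)_{i\le m}$. We have replaced it by $\sqrt m\,\iota(G)$, which has the same law and is also independent of that family. This proves (a).

We have $\Pi\sum_{i=1}^m(d_i-W_i)=\sqrt m\,\iota(Y-G)$ and $\E(Y-G|\G_0)=0$. So $(Y-G)\circ\theta^{-m}$ is an $\R^p$-valued martingale difference for $\theta^m$ and $\G_0$. Inequality \eqref{weak22} does not require ergodicity. Together with $a_{jm}\ge\sqrt m\,a_j$, it yields
\[
\P\Big(\sup_{j\ge1}|\Pi D_{jm}|/a_{jm}>\eta/4\Big)\le C\|\iota\|^2\delta_m^2/\eta^2,
\]
which is less than $\eta$ for large $m$. The sums of $|\Pi(d_i-W_i)|$ over the successive blocks are identically distributed and square integrable. By the Borel--Cantelli lemma, $\max_{jm\le n<(j+1)m}|\Pi(D_n-D_{jm})|=o(\sqrt j)$ almost surely. With \eqref{Qpart}, this proves (b).

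\smallskip\emph{Step 2.} Let $m_r$, $(W_i^r)$ and $D_n^r$ be given by Step 1 for $\eta=2^{-r}$, $r\ge1$. Choose multiples $N_r$ of $m_1\cdots m_r$ such that $N_{r+1}\ge16N_r$ and
\[
\P\Big(\sup_{n\ge N_r}|D_n^r|/a_n>2^{-r}\Big)<2^{-r}.
\]
Put $W_i:=W_i^1$ on $I_{N_1}$ and $W_i:=W_i^r$ on $I_{N_{r+1}}\setminus I_{N_r}$. These sets are unions of complete blocks. By (a), each block is independent of all the blocks to its left. Hence the $W_i$ are independent copies of $W$.

Almost surely, there is $r_0$ such that $|D_n^r|\le2^{-r}a_n$ for all $r\ge r_0$ and $n\ge N_r$. Let $D_n:=\sum_{i\in I_n}(d_i-W_i)$. For $r\ge r_0$ and $N_r<n\le N_{r+1}$, using $a_{N_{q+1}}\ge4a_{N_q}$, we get
\[
|D_n|\le|D_{N_{r_0}}|+\sum_{q=r_0}^{r-1}2^{1-q}a_{N_{q+1}}+2^{1-r}a_n\le|D_{N_{r_0}}|+10\cdot2^{-r}a_n .
\]
Thus $|D_n|=o(a_n)$ almost surely. \qed

\section{Proof of the results for stationary processes}\label{proofs2}

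We prove Theorem \ref{hannan} by the argument of \cite[Section 5.1]{C15}, with \eqref{weak22} as input. Each $d^{(k)}:=(P_kZ)\circ\theta^{-k}$ is a martingale difference, and $\M_2(P_kZ)=\M_2(d^{(k)})\circ\theta^k$. The quasi-norm $\|\cdot\|_{2,\infty}$ is equivalent to a norm, and $\M_2(Z)\le\sum_k\M_2(P_kZ)$. The maximal inequality therefore follows from \eqref{weak22}.

For fixed $k$, the sum $S_n(P_kZ-d^{(k)})$ telescopes to at most $2|k|$ translates of $\pm d^{(k)}\in L^2$. It is thus $o(\sqrt n)$ almost surely. Hence, for every $N$,
\[
\limsup_n\frac{|S_n(Z-d)|}{a_n}\le\sum_{|k|>N}\big(\M_2(P_kZ)+\M_2(d^{(k)})\big)\qquad\P\text{-a.s.}
\]
The right-hand side tends to $0$ in $L^{2,\infty}$ as $N\to\infty$, so the left-hand side vanishes. The last assertions follow from Theorems \ref{spaces} and \ref{asip} applied to $d$. \qed

\appendix

\section{An inequality for real martingales}

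The following lemma is based on Freedman's exponential supermartingale \cite{Fr}. We start that supermartingale only after a first unlikely event has occurred. This makes every term of the bound proportional to a moment or a tail of the increments, which is what gives the endpoint in \eqref{weak22}.

\begin{lem}\label{scalar}
Let $(\xi_i)_{1\le i\le n}$ be square integrable real martingale differences for a filtration $(\mathcal A_i)$. Put $N_j:=\xi_1+\dots+\xi_j$, $v_i:=\E(\xi_i^2|\mathcal A_{i-1})$ and $V:=v_1+\dots+v_n$. Then
\[
\P\Big(\max_{j\le n}N_j>19a_n,\ V\le n\Big)\le\sum_{i=1}^n\P(\xi_i>a_n)+\Lambda_n^{-8}\sum_{i=1}^n\P\Big(\xi_i>\frac{a_n}{\Lambda_n}\Big)+e^{-8\Lambda_n}\frac{\E V}n .
\]
\end{lem}

\begin{proof}
Let $\rho$ be a stopping time, $u:=8a_n$ and $c\ge n/u$. The variables $\eta_i:=\xi_i\I_{\{\xi_i\le c\}}$ have nonpositive conditional means, and conditional second moments at most $v_i$. For $t\ge0$ we have $e^{t\eta_i}\le1+t\eta_i+c^{-2}e^{tc}\eta_i^2$. So the exponential of $\sum_{i=\rho+1}^j(t\eta_i-c^{-2}e^{tc}v_i)$ is a supermartingale after time $\rho$. Choose $e^{tc}=uc/n$ and apply the maximal inequality conditionally on $\mathcal A_\rho$. We get
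\begin{equation}\label{freed}
\P\Big(\sum_{i=\rho+1}^j\eta_i>u\text{ for some }\rho<j\le n,\ V\le n\Big)\le\P(\rho\le n)\Big(\frac{en}{uc}\Big)^{u/c}.
\end{equation}
The last factor is at most $e^{-8\Lambda_n}$ for $c=a_n/\Lambda_n$, and at most $\Lambda_n^{-8}$ for $c=a_n$.

Let $\rho_1$ be the first $j$ with $N_j>a_n$, and $\rho_2$ the first $j$ with $\xi_j>a_n/\Lambda_n$, with the value $\infty$ if there is none. By Doob's inequality, $\P(\rho_1\le n)\le\E V/n$. Also $\P(\rho_2\le n)\le\sum_i\P(\xi_i>a_n/\Lambda_n)$.

Suppose that $V\le n$, that $\max_jN_j>19a_n$, and that all $\xi_i\le a_n$. If $N_j>10a_n$ for some $j<\rho_2$, then, since $N_{\rho_1}\le2a_n$, the event in \eqref{freed} occurs for $\rho=\rho_1$ and $c=a_n/\Lambda_n$. Otherwise $\rho_2\le n$ and $N_j\le11a_n$ for all $j\le\rho_2$, so that this event occurs for $\rho=\rho_2$ and $c=a_n$. The lemma follows.
\end{proof}

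\section{The conditional central limit theorem}

The next lemma is a form of the conditional central limit theorem of \cite{DM}. We include a short proof.

\begin{lem}\label{cclt}
Let $\theta$ be ergodic, and let $\xi$ be an $\R^p$-valued martingale difference with identity covariance. Let $\kappa_m$ be the conditional law of $Y_m:=m^{-1/2}(\xi_1+\dots+\xi_m)$ given $\F_0$. Then $\E\,\mathcal W_2^2(\kappa_m,\gamma)\to0$.
\end{lem}

\begin{proof}
Let $B_m\in\F_0$ satisfy $\inf_m\P(B_m)>0$. Under $\P(\cdot|B_m)$, the variables $\xi_i/\sqrt m$, $1\le i\le m$, are martingale differences with unchanged conditional moments. By the ergodic theorem, the sum of their conditional covariances tends to the identity in probability. The Lindeberg condition holds by stationarity. The martingale central limit theorem \cite[Corollary 3.1]{HH} shows that the law of $Y_m$ under $\P(\cdot|B_m)$ tends to $\gamma$, and the same holds along subsequences. Applying this to the events $\{\pm(\kappa_m(g)-\gamma(g))>\eta\}$, we see that $\kappa_m(g)\to\gamma(g)$ in probability for every bounded continuous $g$.

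Moreover, $\int|y|^2d\kappa_m=\E_0(m^{-1}\sum_{i=1}^m|\xi_i|^2)\to p$ in $L^1$. So every subsequence has a further subsequence along which, almost surely, $\kappa_m\to\gamma$ weakly with convergence of second moments. Hence $\mathcal W_2(\kappa_m,\gamma)\to0$ in probability \cite[Theorem 6.9]{Vi}. Finally, $\mathcal W_2^2(\kappa_m,\gamma)\le2\int|y|^2d\kappa_m+2p$, and the right-hand side is uniformly integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} E. Berger, An almost sure invariance principle for stationary ergodic sequences of Banach space valued random variables, \emph{Probab. Theory Related Fields} 84 (1990), 161--201.

\bibitem{BP} I. Berkes and W. Philipp, Approximation theorems for independent and weakly dependent random vectors, \emph{Ann. Probab.} 7 (1979), 29--54.

\bibitem{CT} S. A. Chobanjan and V. I. Tarieladze, Gaussian characterizations of certain Banach spaces, \emph{J. Multivariate Anal.} 7 (1977), 183--203.

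\bibitem{C15} C. Cuny, A compact LIL for martingales in $2$-smooth Banach spaces with applications, \emph{Bernoulli} 21 (2015), 374--400.

\bibitem{C17} C. Cuny, Invariance principles under the Maxwell--Woodroofe condition in Banach spaces, \emph{Ann. Probab.} 45 (2017); arXiv:1403.0772.

\bibitem{CDM} C. Cuny, J. Dedecker and F. Merlev\`ede, Rates of convergence in invariance principles for random walks on linear groups via martingale methods, arXiv:1909.08270.

\bibitem{CM} C. Cuny and F. Merlev\`ede, Strong invariance principles with rate for ``reverse'' martingales and applications, arXiv:1209.3677.

\bibitem{DM} J. Dedecker and F. Merlev\`ede, Necessary and sufficient conditions for the conditional central limit theorem, \emph{Ann. Probab.} 30 (2002), 1044--1081.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{FRS} D. J. Foster, A. Rakhlin and K. Sridharan, Online learning: sufficient statistics and the Burkholder method, arXiv:1803.07617.

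\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{Ja} R. C. James, Nonreflexive spaces of type 2, \emph{Israel J. Math.} 30 (1978), 1--13.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 217--229.

\bibitem{Le} M. Ledoux, Loi du logarithme it\'er\'e et types $\Phi$ d'espaces de Banach, \emph{Ann. Sci. Univ. Clermont-Ferrand II Math.} 19 (1981), 207--220.

\bibitem{LT} M. Ledoux and M. Talagrand, Characterization of the law of the iterated logarithm in Banach spaces, \emph{Ann. Probab.} 16 (1988), 1242--1264.

\bibitem{LTbook} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

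\bibitem{Ma} P. Major, Approximation of partial sums of i.i.d.r.v.s when the summands have only two moments, \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 221--229.

\bibitem{P75} G. Pisier, Martingales with values in uniformly convex spaces, \emph{Israel J. Math.} 20 (1975), 326--350.

\bibitem{P76} G. Pisier, Sur la loi du logarithme it\'er\'e dans les espaces de Banach, in \emph{Probability in Banach Spaces}, Lecture Notes in Math. 526, Springer, 1976, 203--210.

\bibitem{Pbook} G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge Univ. Press, 2016.

\bibitem{RS} A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic regret inequalities, arXiv:1510.03925.

\bibitem{Si} D. Siegmund, On moments of the maximum of normed partial sums, \emph{Ann. Math. Statist.} 40 (1969), 527--531.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

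\end{thebibliography}

\end{document}
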